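\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\tX}{\widetilde X}
\newcommand{\m}{\mathfrak m}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\emb}{embdim}
\DeclareMathOperator{\rank}{rank}

\title[Multiplicities and Hilbert--Samuel functions]{Multiplicities and Hilbert--Samuel functions of\\ generic normal surface singularities}
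\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{normal surface singularities, generic analytic structure, Hilbert--Samuel function, multiplicity, abelian covers, base points, embedding dimension}

\begin{abstract}
For the generic analytic structure on an arbitrary resolution graph we give topological formulae for the whole normal Hilbert--Samuel function and for the multiplicity of every finite abelian cover. We characterize the graphs whose ordinary Hilbert--Samuel polynomial is given by the Riemann--Roch expression. We also show that, in general, this polynomial and the embedding dimension encode the rank of an arbitrary symbolic matrix.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The `Hilbert--Samuel problem'.}
Let $(X,o)$ be a complex normal surface singularity with maximal ideal $\m$. The growth of its local ring is measured by the Hilbert--Samuel function and by its normal variant,
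$$H(k)=\dim \cO_{X,o}/\m^k,\qquad \ol H(k)=\dim \cO_{X,o}/\ol{\m^k},$$
where the bar on an ideal denotes integral closure. For large $k$ both are polynomials with leading term $\mult(X,o)k^2/2$. We write $P_X$ for the first of these polynomials. The embedding dimension is $H(2)-1$. All these invariants depend on the analytic structure, and one would like to know when they can be read from a resolution graph.

The function $H$ is known for rational \cite{Artin}, minimally elliptic \cite{La77}, and Gorenstein elliptic singularities with rational homology sphere link \cite{weakly}. The multiplicity is known for splice quotients \cite{NCL} and for their abelian covers \cite{Ok}.

Nagy and N\'emethi studied the {\it generic} analytic structure on a fixed graph, assuming that the link is a rational homology sphere. In \cite{NNII} they computed its geometric genus and maximal ideal cycle, and named the Hilbert--Samuel function, the multiplicity and the embedding dimension as the next targets. In \cite{NN} they found the base points of the maximal ideal, and hence the multiplicity. Under the same assumption on the link, Nagy \cite{Nagy} obtained a lower bound for the multiplicity of structures which are generic relative to a fixed subsingularity.

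\subsection{}
We extend the formula of \cite{NN} from the leading coefficient to all values of $\ol H$, and from $X$ to all its finite abelian covers. No condition is imposed on the link: the graph may have cycles, and the curves may have any genus.

Let $E=\cup_vE_v$ be the exceptional curve of a good resolution $\tX\to X$, and let $\chi$ be the Riemann--Roch expression on cycles $l=\sum l_vE_v$. Set $p_a=1-\min_{l>0}\chi(l)$. Among the cycles realizing this minimum there is a largest one, $Z$ (see \ref{ss:Z}). Put
$$t_v=\max\{\,l_v\,:\, l\geq 0,\ \chi(Z+l)\leq\chi(Z)+1\,\},\qquad q=-\sum_v t_v\,(Z,E_v).$$

\begin{theorem}\label{th:A}
For the generic analytic structure on any resolution graph, $Z$ is the maximal ideal cycle, and for every $k\geq 1$
\begin{equation}\label{eq:A}
\ol H(k)=\chi(kZ)+q\binom{k+1}{2}+p_a-q,\qquad 0\leq H(k)-\ol H(k)\leq (k-1)(p_a-q).
\end{equation}
In particular, $\mult(X,o)=-Z^2+q$.
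\end{theorem}

For rational homology sphere links the last identity is the multiplicity formula of \cite{NN}.

Next, let $C\subset X$ be a reduced curve, possibly empty, and let $X_G\to X$ be a connected normal cover, branched at most along $C\cup\{o\}$, with finite abelian Galois group $G$. Every normal surface singularity with a faithful action of $G$ is such a cover of its quotient. Even if $(X,C)$ is generic, $X_G$ need not be generic for its own graph.

\begin{theorem}\label{th:B}
If $(X,C)$ is generic for its embedded resolution graph, then
\begin{equation}\label{eq:B}
\mult(X_G)=|G|\cdot\Big(-Z_G^2+\sum_p\nu_p+\sum_v\tau_vd_v\Big).
\end{equation}
Here $p$ runs over the double points of the total transform of $C\cup\{o\}$. The rational cycle $Z_G$ and the numbers $\nu_p,\tau_v,d_v$ are defined explicitly in \ref{ss:covers} from the graph and the monodromy of the cover.
\end{theorem}

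\subsection{}
The most desirable statement would be a formula of the same kind for $H$ itself. Theorem \ref{th:A} gives one when $q=p_a$. We prove two further results, one positive and one negative.

Write $p_a(l)=1-\chi(l)$ and $d(l)=-(Z,l)$. Let $Z_1,Z_2,\dots$ be the fundamental cycles of the connected components of $\cup_{d(E_v)=0}E_v$.

\begin{theorem}\label{th:C}
For the generic analytic structure on any graph, $P_X(k)=\chi(kZ)+p_a$ if and only if the following two conditions hold:

(i) $d(l)\geq\min\{2p_a(l)+1,\ p_a(l)+3\}$ for every $l>0$ with $d(l)>0$;

(ii) $\chi(Z+l)\geq\chi(Z+2Z_j)$ for every $j$ and every $l\geq 2Z_j$.
\end{theorem}

Condition (i) is the analogue, for non-reduced cycles, of Halphen's bound for a general line bundle on a smooth curve to be very ample. Together, Theorems \ref{th:A} and \ref{th:C} determine $H$ for all elliptic graphs, see \ref{ss:ell}.

\begin{theorem}\label{th:D}
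Let $M$ be a matrix whose entries are $0$, $\pm1$ or indeterminates, repetitions allowed. One can construct in polynomial time two resolution graphs, both with $Z=E$, and two integers $c,c^+$, such that the corresponding generic singularities $X$ and $X^+$ satisfy
$$\rank M=c-\emb(X,o)=c^++P_X(0)-P_{X^+}(0).$$
\end{theorem}

Computing $\rank M$ is Edmonds' problem \cite{Ed}. No deterministic polynomial time algorithm for it is known, and one would imply new circuit lower bounds \cite{KI}. An efficiently computable formula for $H$ or $P_X$, valid for all graphs, would provide such an algorithm. Our graphs have cycles, so the case of rational homology spheres remains open. We also do not determine the linear coefficient of $P_X$ in general.

\subsection{}
The proofs are independent of \cite{NNII,NN} and do not use Abel maps. The obstruction to extending a function along an equisingular deformation is obtained by differentiating it with logarithmic vector fields, an idea found in Wahl's work \cite{Wahl}. We combine this with a dimension count in the spirit of the Petri map argument of Arbarello and Cornalba \cite{AC}. The outcome is Theorem \ref{th:base}, which describes the common base scheme of any finite set of natural line bundles.

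\subsection{}
Section \ref{s:prel} fixes notation. Section \ref{s:gen} defines genericity, derives the dimension count, and states Theorem \ref{th:base}, which is proved in section \ref{s:base}. Theorems \ref{th:A} and \ref{th:B} are proved in section \ref{s:AB}, and Theorem \ref{th:C} in section \ref{s:C}. Section \ref{s:ex} gives examples, and section \ref{s:D} contains the proof of Theorem \ref{th:D}.

\section{Preliminaries}\label{s:prel}

\subsection{The resolution}
Let $\tX\to X$ be a good embedded resolution of $(X,C)$ with $E\neq\emptyset$. The union $\Delta$ of $E$ and the strict transform of $C$ has simple normal crossings. We call $(\tX,\Delta)$ a {\it pair} and regard it as a germ along $E$. For coherent sheaves on $\tX$, the group $H^1$ is finite dimensional and $H^2=0$.

If $\Sigma\subset E$ is a connected subcurve, the germ $\tX_\Sigma$ along $\Sigma$, with the restriction of $\Delta$, is again a pair. Its exceptional curve is $\Sigma$. We write $\Theta$ for the sheaf of vector fields tangent to $\Delta$.

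\subsection{Topological invariants}
A {\it cycle} is an integral divisor supported on $E$. We identify an effective cycle $l$ with the corresponding subscheme, and denote its support by $|l|$. Divisors are ordered coefficientwise. The function $\chi(l)=-(l,l+K_{\tX})/2$ equals $\chi(\cO_l)$ for $l>0$, and
\begin{equation}\label{eq:sub}
\chi(\min\{l_1,l_2\})+\chi(\max\{l_1,l_2\})\leq\chi(l_1)+\chi(l_2).
\end{equation}

\subsection{Natural line bundles}
Let $\rho$ be a character of finite order of $\pi_1(\tX\setminus\Delta)$. Let $l'=\sum a_j\Delta_j$ be a rational divisor supported on $\Delta$ such that $\rho$ takes the value $e^{2\pi ia_j}$ on the meridian of the component $\Delta_j$. The {\it natural line bundle} $\cL=\cO(-l',\rho)$ is the sheaf of multivalued holomorphic functions with monodromy $\rho$ and divisor $\geq l'$. Locally it is generated by $\prod x_j^{a_j}$, where $x_j$ is an equation of $\Delta_j$. If the link is a rational homology sphere and $C=\emptyset$, these are the natural line bundles of \cite{NN}.

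One has $\deg\cL|_{E_v}=-(l',E_v)$. For a cycle $l\geq0$ set
$$\chi_\cL(l):=\chi(\cL|_l)=\chi(l)-(l',l).$$
This function also satisfies (\ref{eq:sub}).

Natural bundles remain natural after twisting by a cycle, pulling back by a blow up, or restricting to $\tX_\Sigma$. Two of them {\it agree along $\Sigma$} if their data $(l',\rho)$ have the same restriction to $\tX_\Sigma$. This is a topological condition, and it implies that the restricted bundles are isomorphic.

We call $\cL$ {\it positive} if $a_v>0$ for every $E_v$. We call it {\it mobile} if it is positive and has no fixed components. The global sections of a mobile $\cL$ generate a subsheaf $\cI_\cL\cL$, where the {\it base ideal} $\cI_\cL$ has finitely many zeros, all on $E$. Following \cite{NN}, an ideal is of {\it type $A_t$} at a smooth point $p\in E$ of $\Delta$ if it equals $(y,x^t)$, $t\geq1$, in local coordinates with $E=\{x=0\}$.

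\subsection{Two lemmas}
Differentiation of a section $f\in H^0(\cL)$ gives an $\cO$-linear map
$$\partial_f:\Theta\to\cL,\qquad\theta\mapsto\theta f.$$
We use the same symbol for the induced maps on $H^1$.

\begin{lemma}\label{lem:der}
Let $\cL$ be positive, and let $f$ vanish to order $i$ along $E_v$ as a section of $\cL$. At a general point of $E_v$ the image of $\partial_f$ is $\cL(-iE_v)$.
\end{lemma}
\begin{proof}
There $f=x^{a_v+i}u$ with $u$ a unit. Since $a_v+i\neq0$, the function $x\partial_xf$ is a unit multiple of $f$. Every $\theta f$ is a multiple of $f$.
\end{proof}

\begin{lemma}\label{lem:onto}
Let $\alpha:\cG\to\cF$ be a morphism of coherent sheaves. Suppose that a coherent subsheaf $\cF'\subset\cF$ is contained in the image of $\alpha$ at a general point of each $E_v$. Then the image of $H^1(\cF')$ in $H^1(\cF)$ is contained in the image of $H^1(\cG)$.
\end{lemma}
\begin{proof}
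The cokernel of $\alpha^{-1}(\cF')\to\cF'$ has support finite over $X$, so its $H^1$ vanishes. As $H^2=0$, the map $H^1(\alpha^{-1}(\cF'))\to H^1(\cF')$ is onto.
\end{proof}

We also use the standard vanishing $H^1(\cF(-W))=0$ for a vector bundle $\cF$ and a cycle $W$ with all $(W,E_v)$ sufficiently negative, cf.\ \cite{La72}. If each $\cF|_{E_v}$ is an extension of line bundles of given degrees, then $W$ can be chosen in terms of these degrees and the graph. For standard facts on multiplicities and integral closure see \cite{HS}.

\section{Analytic invariants of generic pairs}\label{s:gen}

\subsection{The definition of genericity}
A {\it family of pairs} over a connected manifold $\Lambda$ is a holomorphic submersion with a relative simple normal crossing divisor, whose fibres are pairs $(\tX_\lambda,\Delta_\lambda)$, and in which the curves $E_\lambda$ form a proper family. It is {\it complete} if every Kodaira--Spencer map $T_\lambda\Lambda\to H^1(\tX_\lambda,\Theta)$ is onto; compare \cite{La73}.

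Every pair is a fibre of a complete family over a polydisc. Indeed, cover $E$ by two Stein open sets, represent a basis of $H^1(\Theta)$ by vector fields on the overlap, and, after shrinking, reglue along the composite of their flows. The Kodaira--Spencer map is onto at the origin. It is onto nearby as well, since $H^1(\Theta)$ is computed on a fixed cycle $W$.

\begin{definition}
A statement holds for the {\it generic} pair with a given graph if, in every complete family over a polydisc, it holds outside a countable union of proper analytic subsets. A generic singularity corresponds to $C=\emptyset$.
\end{definition}

As in \cite{NNII,NN}, genericity thus means avoiding discriminants in a complete deformation. The restriction $H^1(\tX,\Theta)\to H^1(\tX_\Sigma,\Theta)$ is onto, since the target is computed on a cycle. So a complete family induces complete families of all the $\tX_\Sigma$. Consequently, {\it whatever is proved for generic pairs may also be applied to the subpairs $\tX_\Sigma$ of a generic pair.}

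\subsection{The dimension count}
Let $b:Y\to\tX$ be a composition of blow ups of points lying over $E$. With the reduced preimage of $\Delta$, the surface $Y$ is a pair. A centre is {\it free} if it is a smooth point of the divisor at that stage. Let $s(b)$ be the number of free centres. The sheaf $\Theta_b:=b_*\Theta_Y$ agrees with $\Theta$ off a finite set.

An ideal is {\it adapted} to $b$ if it has the form $\cJ=b_*\cO_Y(-F)$, with $F$ effective and $b$-exceptional. A section $f$ of $\cJ\cL$ is a section of the natural bundle $b^*\cL(-F)$, so it defines $\partial_f:\Theta_b\to\cJ\cL$.

\begin{proposition}\label{prop:count}
Let the pair be generic. For every $b$ there is a subspace $\bT_b\subset H^1(\Theta_b)$, of codimension at most $s(b)$, which is killed by
$$\partial_f:H^1(\Theta_b)\to H^1(\cJ\cL)$$
for all natural $\cL$, all $\cJ$ adapted to $b$, and all $f\in H^0(\cJ\cL)$.
\end{proposition}

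\begin{proof}
Fix a complete family over a polydisc $\Lambda$, and $n\geq0$. The sequences of $n$ blow ups of its fibres are parametrized by a complex space $R$, proper over $\Lambda$, which carries the family of blown up surfaces $Y_r$. To construct $R$, repeatedly pull the family back to the total space of its exceptional curves and blow up the diagonal.

Recording the components on which each centre lies divides $R$ into finitely many constructible pieces. Each piece $R'$ is a manifold of dimension $\dim\Lambda+s(b)$ and carries a family of pairs. This family is complete. Indeed, for a single blow up at $p$ one has $R^1b_*\Theta_Y=0$, and $\Theta/\Theta_b$ is zero if $p$ is a double point and $T_pE$ if $p$ is free. In the second case the connecting map $T_pE\to H^1(\Theta_b)$ is the Kodaira--Spencer map of moving $p$. Completeness follows by induction, and so does $H^1(\Theta_Y)=H^1(\Theta_b)$.

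Take finitely many bundles $\cM_i=b^*\cL_i(-F_i)$. Writing $F_i$ in terms of the total transforms of the exceptional curves of the successive blow ups defines them over all of $R$. For a large cycle $W$ we have $H^1(Y_r,\cM_i)=H^1(\cM_i|_{b^*W})$ for all $r$, and the curves $b^*W$ form a flat proper family. By semicontinuity, each $R'$ has a countable stratification by constructible submanifolds $S$ on which all $h^1(\cM_i)$ are constant. If $\dim S<\dim\Lambda$, then by Remmert's theorem the closure of $S$ maps onto a proper analytic subset of $\Lambda$. We discard these subsets, for the countably many choices of $n$ and $\{\cM_i\}$.

Let $r$ lie over a remaining point. Its stratum $S$ has codimension at most $s(b)$ in $R'$. By Grauert's base change theorem, every section of $\cM_i|_{b^*W}$ at $r$ extends along $S$. A first order deformation with class $[\theta_{jk}]$ is obtained by regluing with $1+\epsilon\theta_{jk}$, so the obstruction to extending $f$ is $[\theta_{jk}f]$. Hence the image of $T_rS$ in $H^1(\Theta_Y)$, which has codimension at most $s(b)$, is killed by $\partial_f$ for all $i$ and all $f\in H^0(\cM_i)$.

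Let $\bT_b$ be the common kernel of all the maps $\partial_f:H^1(\Theta_Y)\to H^1(b^*\cL(-F))$. By finite dimensionality it is the common kernel of finitely many of them, so its codimension is at most $s(b)$. Finally, $H^1(\cJ\cL)$ injects into $H^1(b^*\cL(-F))$ by the Leray sequence.
\end{proof}

From now on the pair is generic.

\subsection{Fixed components}
For rational homology sphere links the next statement is contained in \cite{NNII}.

\begin{proposition}\label{prop:fixed}
(a) If $\cL$ is mobile, then $H^1(\cL)=0$.

(b) If $\cL$ is positive, its fixed part is the largest cycle at which $\chi_\cL$ attains its minimum on $\{l\geq0\}$. This minimum equals $-h^1(\cL)$.

(c) If $\cL$ is mobile, then $h^0(\cL|_l)=\chi_\cL(l)\geq1$ for every $l>0$, and for every $w\geq 0$
$$\dim H^0(\cL)/H^0(\cL(-w))=\min_{l\geq w}\chi_\cL(l).$$
\end{proposition}
\begin{proof}
(a) Let $f$ be a general section. The map $\partial_f:H^1(\Theta)\to H^1(\cL)$ is onto by Lemmas \ref{lem:der} and \ref{lem:onto}. It is zero by Proposition \ref{prop:count} with $b={\rm id}$.

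(b) Let $l_0$ be the fixed part. By (a), $H^1(\cL(-l_0))=0$. Hence $H^0(\cL|_{l_0})=0$ and $h^1(\cL)=-\chi_\cL(l_0)$. For any $l\geq0$ we have $h^1(\cL)\geq h^1(\cL|_l)=h^0(\cL|_l)-\chi_\cL(l)$. So $\chi_\cL(l)\geq\chi_\cL(l_0)$. Equality forces $H^0(\cL|_l)=0$, and therefore $l\leq l_0$.

(c) This follows from (a), and from (b) applied to $\cL$ and $\cL(-w)$.
\end{proof}

\subsection{The structure of base points}
Let $\cL$ be mobile. A cycle $l>0$ is {\it tight} for $\cL$ if $\chi_\cL(l)=1$. There are finitely many tight cycles, and by Proposition \ref{prop:fixed}(c) each has connected support. If two tight cycles share a component, their minimum and maximum are tight by (\ref{eq:sub}).

For mobile bundles $\cL_1,\dots,\cL_r$, $r\geq1$, define
$$t_v(\cL_1,\dots,\cL_r)=\max\{\,l_v\,:\, l\text{ is tight for }\cL_1,\text{ and all }\cL_i\text{ agree along }|l|\,\},$$
with $\max\emptyset=0$.

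\begin{theorem}\label{th:base}
Let $\cL,\cL_1,\dots,\cL_r$ be mobile natural line bundles on a generic pair.

(1) Every base point of $\cL$ is a smooth point of $\Delta$, at which $\cI_\cL$ is of type $A_t$ for some $t$.

(2) If $t_v(\cL)=0$, then $\cL$ has no base point on $E_v$. Otherwise it has exactly $\deg\cL|_{E_v}$ of them, each of type $A_{t_v(\cL)}$.

(3) Put $t=t_v(\cL_1,\dots,\cL_r)$. If $t=0$, the ideal $\sum_i\cI_{\cL_i}$ has no zero on $E_v$. Otherwise it has exactly $\deg\cL_1|_{E_v}$ zeros there, each of type $A_t$.
\end{theorem}

For trees of rational curves, (1) and (2) are due to \cite{NN}. That paper also shows that two bundles with different $E_v$-coefficients have no common base point on $E_v$, which is a special case of (3).

\section{Proof of Theorem \ref{th:base}}\label{s:base}

\subsection{Proof of (1)}
Let $\cJ\supset\cI_\cL$ be adapted to $b$. Since $H^0(\cJ\cL)=H^0(\cL)$ and $H^1(\cL)=0$, the number $h^1(\cJ\cL)$ is the colength of $\cJ$. If the section $f$ vanishes on no component of $E$, then $\partial_f:H^1(\Theta_b)\to H^1(\cJ\cL)$ is onto, by Lemmas \ref{lem:der} and \ref{lem:onto}. Proposition \ref{prop:count} gives
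\begin{equation}\label{eq:col}
h^1(\cJ\cL)=\dim\cO/\cJ\leq s(b).
\end{equation}

Let $p$ be a base point, and let $k\geq1$ be maximal with $\cI_\cL\subset\m_p^k$. The ideal $\m_p^k$ is adapted to the blow up of $p$, so $k(k+1)/2\leq s(b)\leq1$. Hence $p$ is a smooth point of $\Delta$, and $k=1$.

Thus $\cI_{\cL,p}$ contains a local coordinate $y$. If its colength is $t$, it is adapted to $t$ successive blow ups along $\{y=0\}$. By (\ref{eq:col}) all the centres are free. For $t\geq2$ this forces $\{y=0\}$ to be transversal to $E$, and for $t=1$ the ideal is $\m_p$. In both cases it is of type $A_t$. \qed

\subsection{Base points force Jacobians to vanish}

\begin{lemma}\label{lem:jac}
Let $\cJ$ be an ideal whose only zero is a point $p\in E_v$ of type $A_c$. Suppose that it contains the base ideals of two mobile bundles $\cL_1,\cL_2$, possibly equal. Let $f\in H^0(\cL_1)$ vanish on no component of $E$, and let $g\in H^0(\cL_2)$ satisfy $df\wedge dg\neq0$. Let $J$ be the compact part of the divisor of
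$$df\wedge dg\in H^0\big(\cL_1\otimes\cL_2\otimes\Omega^2(\Delta)\big).$$
Then $J_v\geq c$, and every section of $\cL_2|_J$ vanishes on the subscheme defined by $\cJ$.
\end{lemma}
\begin{proof}
Let $b$ consist of the $c$ blow ups to which $\cJ$ is adapted. The map $\partial_f$ sends $H^1(\Theta_b)$ onto the $c$-dimensional space $H^1(\cJ\cL_1)$. It kills $\bT_b$, whose codimension is at most $c$. So its kernel is exactly $\bT_b$.

Let $\Theta_f$ be the kernel of the sheaf map $\partial_f:\Theta_b\to\cJ\cL_1$. The image of $H^1(\Theta_f)$ in $H^1(\Theta_b)$ then lies in $\bT_b$. Therefore $\partial_g:H^1(\Theta_f)\to H^1(\cJ\cL_2)$ is zero.

At a general point of any $E_u$, choose a basis $\theta',\theta$ of $\Theta$ such that $\theta'f$ generates $\cL_1$ and $\theta f=0$. Then $(df\wedge dg)(\theta',\theta)=\theta'f\cdot\theta g$, so $\partial_g(\Theta_f)=\cL_2(-J)$ at this point. By Lemma \ref{lem:onto}, the subsheaf $\cF'=\cJ\cL_2\cap\cL_2(-J)$ induces the zero map $H^1(\cF')\to H^1(\cJ\cL_2)$. Hence $h^1(\cJ\cL_2/\cF')=c$.

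But $\cJ\cL_2/\cF'$ is a subsheaf of colength $\min\{c,J_v\}$ in $\cL_2|_J$, and $H^1(\cL_2|_J)=0$. This is possible only if $J_v\geq c$ and the subsheaf contains all the global sections of $\cL_2|_J$.
\end{proof}

\subsection{Proof of (2)}\label{ss:two}
Let $f$ be a general section of $\cL$.

Suppose first that $l$ is tight and $l_v>0$. As $h^0(\cL|_l)=1$, every section is a constant multiple of $f$ modulo $\cL(-l)$. So every zero $p$ of $f|_{E_v}$ is a base point, and $\cI_{\cL,p}\subset(y,x^{l_v})$, where $y$ represents $f$ in a local trivialization. By (1) these zeros are simple. Hence there are $\deg\cL|_{E_v}$ of them, and each has type $A_t$ with $t\geq l_v$.

Conversely, let $p\in E_v$ be a base point of type $A_t$. We must find a tight cycle $l$ with $l_v\geq t$. Choose coordinates in which $f=x^ay$, where $a=a_v>0$. Then $\cI_{\cL,p}=(y,x^t)$. For any global section $g=x^a\sum c_{ij}x^iy^j$,
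$$df\wedge dg=x^{2a}\sum_{i,j}(aj-a-i)\,c_{ij}\,x^iy^j\ \frac{dx}{x}\wedge dy.$$
By Lemma \ref{lem:jac} the sum is divisible by $x^t$. Thus
\begin{equation}\label{eq:res}
i<t\ \text{ and }\ c_{ij}\neq0\quad\Longrightarrow\quad j=1+i/a.
\end{equation}
Taking $i=0$ gives $H^0(\cL)=\C f\oplus H^0(\cL(-E_v))$. Let $\cL(-l)$ be obtained from $\cL(-E_v)$ by removing the fixed part. Both $\cL$ and $\cL(-l)$ have vanishing $H^1$, so $\chi_\cL(l)=1$.

Suppose that $l_v<t$. By (\ref{eq:res}) with $i=l_v\geq1$, the restriction to $E_v$ of every section of $\cL(-l)$ vanishes at $p$ to order at least two. This contradicts (1) for the mobile bundle $\cL(-l)$. Hence $l_v\geq t$. \qed

\subsection{Proof of (3)}
Let $l$ be tight for $\cL_1$, with $l_v>0$, and suppose that all $\cL_i$ agree along $|l|$. The bundles $\cL_i|_l$ are isomorphic and have a one dimensional space of sections. As in \ref{ss:two}, at each base point of $\cL_1$ on $E_v$ all the $\cI_{\cL_i}$ lie in one ideal $(y,x^{l_v})$.

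Conversely, let $p\in E_v$ be a zero of $\sum\cI_{\cL_i}$. By (1) this ideal has type $A_c$ at $p$, for some $c$. It remains to show that $t\geq c$. The minimum of tight cycles containing $E_v$ is tight, so it suffices to treat $r=2$.

Choose general sections $f_i$ of $\cL_i$. By (1) they do not vanish at the double points of $\Delta$, and $f_i|_{E_v}$ has a simple zero at $p$. After multiplying $f_2$ by a unit of $\cO_{X,o}$ we may assume that $df_1\wedge df_2\neq0$. Let $J$ be as in Lemma \ref{lem:jac}, and let $\Sigma$ be the connected component of $|J|$ containing $E_v$.

{\it We claim that $\cL_1$ and $\cL_2$ agree along $\Sigma$.} Denote their coefficients by $a_{1,j}$ and $a_{2,j}$. For $E_u\subset\Sigma$, the forms $df_i/f_i$ restrict to meromorphic sections $\alpha_i$ of $\Omega^1(\log\Delta)|_{E_u}$. Since $J_u>0$, we have $\alpha_1\wedge\alpha_2=0$. The residue of $\alpha_i$ along $E_u$ is the nonzero constant $a_{i,u}$. Therefore
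$$\alpha_2=\kappa_u\alpha_1,\qquad\kappa_u=a_{2,u}/a_{1,u}.$$
At a double point in $E_u\cap\Delta_j$, the value of $\alpha_i$ is $a_{i,u}\,dx_u/x_u+a_{i,j}\,dx_j/x_j$. So $a_{2,j}=\kappa_ua_{1,j}$, and in particular $\kappa_u$ is the same for all components of $\Sigma$. At $p$ both $\alpha_i$ have polar part $dy/y$, whence $\kappa_v=1$.

Thus the coefficients coincide on every component of $\Delta$ meeting $\Sigma$. The monodromy of $f_2/f_1$ near $\Sigma$ is then trivial on meridians, so it factors through $\pi_1(\Sigma)$. As $\alpha_1=\alpha_2$, the restriction of $f_2/f_1$ to $\Sigma$ is locally a nonzero constant. Hence this monodromy is trivial, and the claim follows.

A section of $\cL_2$ over $\tX_\Sigma$ gives a section of $\cL_2|_J$, taken to be zero on the other connected components of $|J|$. By Lemma \ref{lem:jac}, the base ideal of the mobile bundle $\cL_2|_{\tX_\Sigma}$ therefore has colength at least $c$ at $p$. Part (2), applied to $\tX_\Sigma$, gives a tight cycle $l$ with $|l|\subset\Sigma$ and $l_v\geq c$. By the claim, $t\geq c$. \qed

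\section{Proofs of Theorems \ref{th:A} and \ref{th:B}}\label{s:AB}

\subsection{The maximal ideal cycle}\label{ss:Z}
Let $C=\emptyset$. We have $\m=H^0(\cO(-E))$. By Proposition \ref{prop:fixed}(b), the maximal ideal cycle is the largest minimizer of $\chi$ on $\{l\geq E\}$. If $E_v$ meets $|l|$ but is not contained in it, then $\chi(l+E_v)\leq\chi(l)$. So this cycle is also the largest minimizer $Z$ on $\{l>0\}$.

Put $\cL=\cO(-Z)$. From $H^1(\cL)=0$ and $H^0(\cL)=\m$ we get $h^0(\cO_Z)=1$ and
$$h^1(\cO_{\tX})=h^1(\cO_Z)=p_a.$$
Since $\chi_\cL(l)=\chi(Z+l)-\chi(Z)$, we have $t_v=t_v(\cL)$. By Theorem \ref{th:base}, the ideal $\cI:=\cI_\cL$ has colength $q$.

\subsection{The normal Hilbert--Samuel function}
We first show that
\begin{equation}\label{eq:const}
h^1(\cI^k\cL^k)=q\qquad\text{for all }k\geq1.
\end{equation}
Let $f\in\m$ be general. By Lemma \ref{lem:onto}, multiplication by $f^{k-1}$ maps the $q$-dimensional space $H^1(\cI\cL)$ onto $H^1(\cI^k\cL^k)$. This gives one inequality.

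For the other, let $l_1,\dots,l_n$ be the maximal tight cycles. No two of them share a component. They cannot meet either, since $\chi_\cL(l_i+l_j)=2-(l_i,l_j)$ would then make $l_i+l_j$ tight. So $T:=\sum l_i$ equals $\sum t_vE_v$.

On each $l_i$, all sections of $\cL$ are constant multiples of $f$. Hence the image of $\cI^k\cL^k$ in $\cL^k|_T$ is $f^k\cO_T\simeq\cO_T$. Tightness means $1-\chi(l_i)=-(Z,l_i)$, and therefore
$$h^1(\cI^k\cL^k)\geq h^1(\cO_T)\geq\sum_i(1-\chi(l_i))=-(Z,T)=q.$$
This proves (\ref{eq:const}).

The ideal $(y,x^t)^k$ is integrally closed, of colength $t\binom{k+1}{2}$. So $\ol{\m^k}=H^0(\cI^k\cL^k)$, and
$$\ol H(k)=\chi(\cO/\cI^k\cL^k)+h^1(\cO_{\tX})-h^1(\cI^k\cL^k)=\chi(kZ)+q\binom{k+1}{2}+p_a-q.$$
In particular, the multiplicity is $e=-Z^2+q$.

\subsection{Comparison with ordinary powers}
Let $Q\subset\m$ be a minimal reduction. It is generated by a regular sequence of length two, it has colength $e$, and $\ol{\m^k}:Q=\ol{\m^{k-1}}$. As in \cite{Hu}, the Koszul complex gives the exact sequence
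$$0\to\cO_{X,o}/\ol{\m^{k-1}}\to(\cO_{X,o}/\ol{\m^k})^2\to Q/Q\ol{\m^k}\to0.$$
So $\dim\ol{\m^{k+1}}/Q\ol{\m^k}=e-\ol H(k+1)+2\ol H(k)-\ol H(k-1)$. Our formula for $\ol H$, together with $\ol H(0)=0$, yields
\begin{equation}\label{eq:red}
\dim\ol{\m^2}/Q\m=p_a-q,\qquad\ol{\m^{k+1}}=Q\ol{\m^k}\quad(k\geq2).
\end{equation}
In the terminology of \cite{ORWY}, $\m$ is thus a $p_g$-ideal or an elliptic ideal.

For $k\geq2$ we get $\ol{\m^k}=Q^{k-2}\ol{\m^2}$, while $\m^k\supset Q^{k-2}\cdot Q\m$. Since $Q^{k-2}$ has $k-1$ generators, $\dim\ol{\m^k}/\m^k\leq(k-1)(p_a-q)$. This completes the proof of Theorem \ref{th:A}. \qed

\subsection{The invariants of an abelian cover}\label{ss:covers}
Now let $C$ be arbitrary. The cover is given by an epimorphism $\pi_1(\tX\setminus\Delta)\to G$, through which we view the characters $\rho$ of $G$.

Let $r_\rho$ be the rational divisor compatible with $\rho$ whose coefficients lie in $(0,1]$ on the components of $E$, and in $[0,1)$ on the other components of $\Delta$. Let $l_\rho$ be the largest minimizer of $\chi(l)-(r_\rho,l)$ on $\{l\geq0\}$. Set
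$$Z_\rho=r_\rho+l_\rho=\sum_ja_{\rho,j}\Delta_j,\qquad\cL_\rho=\cO(-Z_\rho,\rho),\qquad Z_G=\min_\rho Z_\rho=\sum_jm_j\Delta_j.$$
The bundles $\cL_\rho$ are mobile by Proposition \ref{prop:fixed}(b). The trivial character shows that $Z_G$ is supported on $E$.

For a double point $p\in\Delta_i\cap\Delta_j$, take the convex hull of the quadrants
$$(a_{\rho,i}-m_i,\ a_{\rho,j}-m_j)+\mathbb R^2_{\geq0},$$
for all $\rho$. Let $\nu_p$ be twice the area of its complement in $\mathbb R^2_{\geq0}$.

For a vertex $v$, put $R_v=\{\rho:a_{\rho,v}=m_v\}$ and
$$\tau_v=\min\Big\{\,t_v\big((\cL_\rho)_{\rho\in R_v}\big),\ \min_{\rho\notin R_v}(a_{\rho,v}-m_v)\Big\},\qquad d_v=-(Z_\rho,E_v)\quad(\rho\in R_v),$$
with $\min\emptyset=\infty$. If $\tau_v>0$, the bundles with $\rho\in R_v$ agree along $E_v$, so $d_v$ does not depend on the choice of $\rho$.

\subsection{Proof of Theorem \ref{th:B}}
The $\rho$-eigenspace of the maximal ideal $\m_G$ of $X_G$ is $H^0(\cO(-r_\rho,\rho))=H^0(\cL_\rho)$. Put $N=|G|$, and let $\mathfrak a\subset\cO_{X,o}$ be generated by the $N$-th powers of the elements of all these eigenspaces. Then $\mathfrak a\cO_{X_G}$ is a reduction of $\m_G^N$. Writing $e(\cdot)$ for the multiplicity of an ideal, we obtain
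$$N^2\mult(X_G)=|G|\,e(\mathfrak a).$$
We have $\mathfrak a\cO_{\tX}=\cJ\cO(-NZ_G)$, where $\cJ$ has finitely many zeros. The multiplicity of an ideal is minus the self-intersection of its divisor on a resolution where it becomes invertible (cf.\ \cite{Wag}). Hence
$$e(\mathfrak a)=-N^2Z_G^2+\sum_pe(\cJ_p).$$

At a double point $p$ of $\Delta$, no $\cL_\rho$ has a base point. So $\cJ_p$ is generated by the monomials with exponents $N(a_{\rho,i}-m_i,\,a_{\rho,j}-m_j)$, and $e(\cJ_p)=N^2\nu_p$.

At a smooth point $p\in E_v$ of $\Delta$, the ideal $\cJ_p$ has the same integral closure as
$$\Big(\sum_{\rho\in R_v}\cI_{\cL_\rho}\Big)^N+\sum_{\rho\notin R_v}x^{N(a_{\rho,v}-m_v)}\,\cI_{\cL_\rho}^N.$$
It is proper exactly when $p$ is a zero of the first sum. By Theorem \ref{th:base}(3) there are $d_v$ such points if $\tau_v>0$, and none otherwise. A bundle $\cL_\rho$ with $\rho\notin R_v$ does not agree along $E_v$ with those from $R_v$. By the same theorem it has no base point at these points. Thus $\cJ_p$ has the same integral closure as $(y^N,x^{N\tau_v})$, and $e(\cJ_p)=N^2\tau_v$. Adding the contributions gives (\ref{eq:B}). \qed

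\section{Proof of Theorem \ref{th:C}}\label{s:C}

\subsection{Reduction to subschemes of length two}
Let $C=\emptyset$ and $\cL=\cO(-Z)$, so that $\chi_\cL(l)=d(l)+1-p_a(l)$.

Either side of the equivalence implies $q=0$. For the polynomial identity, compare leading coefficients. For (i), note that a tight cycle has $d(l)=p_a(l)$, which violates (i) if $d(l)>0$. So we assume $q=0$. Then $\cL$ is globally generated and $\ol H(k)=\chi(kZ)+p_a$. The polynomial identity now says that $\m^k=\ol{\m^k}$ for $k\gg0$, that is, that the blow up $B\subset X\times\bP^n$ of $\m$ is normal.

The normalization $\ol B$ is obtained by the contraction $\sigma:\tX\to\ol B$ of the curves $|Z_j|$ to points $p_j$. We have $\cL=\sigma^*\ol\cL$, where $\ol\cL$ is the pull back of $\cO(1)$. The finite map $\ol B\to X\times\bP^n$ is an embedding if and only if it embeds every subscheme of length two. Hence $B$ is normal if and only if
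\begin{equation}\label{eq:sep}
H^0(\ol\cL)\to H^0(\ol\cL|_\xi)\ \text{ is onto for every }\xi\subset\ol B\text{ of length two supported over }o.
\end{equation}

Cycles $l>0$ supported on $|Z_j|$ satisfy $\chi(l)=\chi_\cL(l)\geq1$. By \cite{Artin}, the points $p_j$ are rational and $H^0(\cO_{2Z_j})=\cO_{\ol B,p_j}/\m_{p_j}^2$. So (\ref{eq:sep}) holds for all $\xi$ supported at $p_j$ if and only if $H^0(\cL)\to H^0(\cL|_{2Z_j})$ is onto. By Proposition \ref{prop:fixed}(c), this is condition (ii) for $j$.

\subsection{Necessity of (i)}
Assume (\ref{eq:sep}). Let $l>0$ satisfy $0<d(l)\leq p_a(l)+2$, so that $h^0(\cL|_l)\leq3$. Let $\ol l\subset\ol B$ be the scheme theoretic image of $l$. Let $D$ be obtained from $\ol l$ by removing embedded and isolated points.

The inclusion $\cO_{\ol l}\subset\sigma_*\cO_l$ has finite colength, and $R^1\sigma_*\cO_l=0$ by rationality. Hence $\chi(\cO_D)\leq\chi(\cO_{\ol l})\leq\chi(l)$.

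By (\ref{eq:sep}), the global sections of $\ol\cL$ embed $D$ in $\bP^2$ as a curve of degree $d=d(l)$. Since $H^1(\ol\cL)=0$, we have $H^1(\cO_D(1))=0$, and so $d\leq3$. Thus $p_a(l)\leq(d-1)(d-2)/2$ with $1\leq d\leq3$. This gives $d\geq2p_a(l)+1$, as required.

\subsection{Sufficiency}
Assume (i) and (ii), and suppose that (\ref{eq:sep}) fails. By (ii), the offending subscheme is not supported at a single $p_j$. So it lifts to a subscheme $\xi\subset\tX$ of length two whose support is not contained in a single $|Z_j|$. Let $\cF\subset\cL$ be the subsheaf of sections vanishing on $\xi$. Then $H^0(\cF)$ has codimension one in $H^0(\cL)$, and $h^1(\cF)=1$.

For a cycle $w\geq0$, let $\cF_w$ be the image of $\cF$ in $\cL|_w$. Choose $w$ minimal with $H^1(\cF_w)\neq0$. By minimality $|w|$ is connected. Moreover $\xi\subset w$, because $\cL|_w$ is globally generated and $H^1(\cL|_w)=0$. Hence $d(w)>0$.

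The next step is the `automatic adjunction' of \cite{CFHR}. Serre duality gives a nonzero map $\psi:\cF_w\to\omega_w$. If $\psi$ were not onto at a general point of some $E_u\subset|w|$, it would induce a nonzero map $\cF_{w-E_u}\to\omega_{w-E_u}$, contradicting minimality. So $\psi$ is generically bijective. It is injective, since $\cF_w$ has no sections with finite support. Comparing Euler characteristics gives $\chi(w)+d(w)-2\leq-\chi(w)$. Thus
\begin{equation}\label{eq:w}
0<d(w)\leq2p_a(w).
\end{equation}

Now we use genericity. The ideal of $\xi$ is adapted to a composition $b$ of two blow ups. By Proposition \ref{prop:count}, the sections $g\in H^0(\cF)$ for which $\partial_g:H^1(\Theta_b)\to H^1(\cF)$ vanishes form a subspace of codimension at most two. For such $g$, the composite
$$\Theta_b\stackrel{\partial_g}{\longrightarrow}\cF\to\cF_w\stackrel{\psi}{\longrightarrow}\omega_w$$
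is zero on $H^1$, hence it is zero by Serre duality on $w$. As $\psi$ is injective, Lemma \ref{lem:der} gives $g\in H^0(\cL(-w))$. Therefore $\dim H^0(\cL)/H^0(\cL(-w))\leq3$.

By Proposition \ref{prop:fixed}(c) there is $l\geq w$ with $d(l)\leq p_a(l)+2$. Since $d(l)\geq d(w)>0$, condition (i) gives $d(l)\geq2p_a(l)+1$. So $p_a(l)\leq1$ and $d(w)\leq d(l)\leq3$. By (\ref{eq:w}) we have $p_a(w)\geq1$, and therefore $d(w)\leq\min\{2p_a(w),\,p_a(w)+2\}$. This contradicts (i). \qed

\section{Examples}\label{s:ex}

\subsection{One vertex}
Let $E$ be smooth of genus $g\geq1$, with $E^2=-d$. Since $\chi((j+1)E)-\chi(jE)=jd+1-g$, we get $Z=mE$ with $m=\lceil g/d\rceil$. If $d$ divides $g$, then $E$ is the only tight cycle and the multiplicity is $m^2d+g$. Otherwise there is no tight cycle and the multiplicity is $m^2d$. The criterion of Theorem \ref{th:C} becomes $md\geq\min\{2g+1,\,g+3\}$.

Let $d=1$, so that $\mult(X,o)=g^2+g$. Let $G$ be a nontrivial finite quotient of $H_1(E,\mathbb Z)$, and take $C=\emptyset$. All the $Z_\rho$ equal $gE$, and each $\cL_\rho$ has $g$ base points. The characters differ, so no base point is common. Hence $\mult(X_G)=|G|g^2$.

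Now let $d\geq2$, and let $G=\mathbb Z/d$ be generated by the image of the meridian. The cycles $Z_\rho$ are $jE/d$ for $g\leq j<g+d$. So $\tau_v=1/d$ and $d_v=g$, and (\ref{eq:B}) gives $d(g^2/d+g/d)=g^2+g$. This matches the previous case, since the cover has one exceptional curve, of genus $g$ and self-intersection $-1$.

\subsection{Elliptic graphs}\label{ss:ell}
Let $p_a=1$ and $e=-Z^2+q$. By (\ref{eq:red}) there are two possibilities.

The first is $\m^2=Q\m$. Then $H(k)=e\binom{k+1}{2}-(e-1)k$, and the embedding dimension is $e+1$. The second is that $q=0$ and $\m^2=\ol{\m^2}$. Then $H(k)=\ol H(k)=\chi(kZ)+1$ for all $k\geq1$, and the embedding dimension is $e$.

The two polynomials have different constant terms. By Theorem \ref{th:C}, the second case occurs exactly when (i) and (ii) hold.

\subsection{A non-elliptic tree}
Take the chain with self-intersections $-3,-1,-13,-1,-3$, and attach a $(-2)$-curve to each $(-1)$-curve, all curves being rational. By the computation in \cite{NN}, $p_a=2$, $Z^2=-4$, and the generic multiplicity is $6$. So $q=p_a$, and Theorem \ref{th:A} gives $H(k)=3k^2-2k$. The generic embedding dimension is $7$.

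\section{Embedding dimension and symbolic matrices}\label{s:D}

We prove Theorem \ref{th:D}. The linear conditions in \ref{ss:bil} are a sparse variant of those defining the tensor matroids studied in \cite{BDGGL}.

\subsection{A normal form for linear systems}
Suppose that $M$ has $s$ columns and involves the indeterminates $x_1,\dots,x_m$. Take $N=\max\{m,s,2\}$ and new indeterminates $a_0,\dots,a_N$. Substitute $x_i=a_i/a_0$, and consider the system $Mz=0$.

Adding an unknown $z'$ and an equation $a_kz+a_{k'}z'=0$, with $k\neq k'$, preserves the dimension of the solution space and forces $z'=-(a_k/a_{k'})z$. The three steps $(k,k')=(0,1),(1,2),(2,0)$ produce $-z$. So for each $M_{jk}\neq0$, at most five steps produce an unknown $z_{jk}=M_{jk}(a_0/a_k)z_k$. Row $j$ then reads $\sum_ka_kz_{jk}=0$.

After renumbering, we have a system of the form
\begin{equation}\label{eq:sys}
\sum_{k\in K_j}a_k\,z_{i(j,k)}=0\qquad(K_j\subset\{0,\dots,N\}).
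\end{equation}
Its solution space has dimension $\delta:=s-\rank M$. The same holds for very general complex values of the $a_k$.

\subsection{Bilinear forms}\label{ss:bil}
Let $V_1$ have a basis consisting of a vector $u$, a vector $u_i$ for each unknown, and $u'_0,\dots,u'_N$. Let $V_2$ have a basis consisting of a vector $w$, a vector $w_j$ for each equation, and vectors $w_{jk}$ for $k\in K_j$.

On a bilinear form $\phi$ on $V_1\times V_2$ we impose, for each $j$ and $k\in K_j$, with $i=i(j,k)$,
$$\phi(u_i,w)=\phi(u_i,w_j)=\phi(u_i,w_{jk})=\phi(u,w_{jk})=\phi(u'_k,w_{jk})=\phi(u'_k,w_j).$$
We set to zero every matrix entry of $\phi$ which occurs in none of these chains, except for the entries $\phi(u_i,w)$. Finally, we impose $\phi(\sum_{k=0}^Na_ku'_k,\,w_j)=0$ for each $j$. Chains with different $i$ share no entry. So $z_i=\phi(u_i,w)$ identifies the solutions with those of (\ref{eq:sys}).

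Each condition has the form $\phi(\alpha,\beta)=0$. Here $\alpha$ is a basis vector, a difference $u-u_i$ or $u-u'_k$, or $\sum a_ku'_k$. The vector $\beta$ is a basis vector or a difference $w-w_j$ or $w_j-w_{jk}$. The squares of the possible vectors $\alpha$ are linearly independent in ${\rm Sym}^2V_1$.

For each $\alpha$ we keep a maximal linearly independent set of its partners $\beta$. This takes polynomial time and does not change the solutions. Let $\Pi$ be the resulting nonempty set of pairs $(\alpha,\beta)$.

\subsection{Two configurations of lines}\label{ss:conf}
A {\it construction} starts from the coordinate points of a projective space and uses two operations: join two earlier points by a line, or choose a new point on an earlier line. A {\it realization} is a choice of positions for the new points, each distinct from the points already marked on its line. The realizations of the two constructions below form irreducible varieties.

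Let $V=V_1\oplus V_2$ and $n=\dim V$. In $\bP(V)$ we proceed as follows. First, join any two coordinate points lying in the same $\bP(V_i)$; call these the {\it coordinate lines}. Next, obtain the differences of \ref{ss:bil} as new points on coordinate lines. Obtain $\sum a_ku'_k$ through its partial sums, each on the line joining the previous one to the next $u'_k$. Finally, join $\alpha$ to $\beta$ for each $(\alpha,\beta)\in\Pi$; call these the {\it mixed lines}.

The differences correspond to the edges of a forest on the set of basis vectors. So, after rescaling the basis, a very general realization has exactly this form, with very general $a_k$. Let $Y$ be the union of its lines, and let $h_Y$ be the Hilbert function of $Y$. A quadric containing the coordinate lines is a bilinear form on $V_1\times V_2$. It contains $Y$ exactly when it satisfies the conditions in $\Pi$. Hence
\begin{equation}\label{eq:h2}
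h_Y(2)=\binom{n+1}{2}-\delta.
\end{equation}

For the second construction, let $S$ consist of the coordinate points and one further new point on each coordinate line and each mixed line. Add a coordinate point outside $\bP(V)$, and join it to every point of $S$. This gives a union of lines $Y^+\subset\bP(V\oplus\C)$.

Every quadric through $S$ contains $Y$, so $h_S(2)=h_Y(2)$. Moreover, the cubes of the points of $S$ are linearly independent. Indeed, the cubes from the mixed lines project to nonzero multiples of the independent tensors $\alpha^2\otimes\beta\in{\rm Sym}^2V_1\otimes V_2$. The remaining cubes project to zero, and are independent by inspection of their monomials. So $h_S(k)=|S|$ for $k\geq3$.

The cone over $S$ meets $Y$ in the reduced scheme $S$. Therefore, for $k\gg0$,
\begin{equation}\label{eq:cone}
h_{Y^+}(k)-h_Y(k)=\sum_{i=0}^kh_S(i)-|S|=1+n+\binom{n+1}{2}-\delta+(k-3)|S|.
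\end{equation}

\subsection{The graph of a construction}
For either construction, take one rational curve for each point and one for each line. Let two curves meet when the corresponding incidence was used in an operation. Choose the self-intersections so that $(E,E_v)=0$ for points and $(E,E_v)=-1$ for lines. The graph is connected, and these conditions make it negative definite.

Take any analytic structure on this graph and put $\cN=\cO_E(-E)$. Add the components in the order of the construction. On each component added after the coordinate points, $\cN$ twisted down by the earlier components has degree $-1$. Hence $H^1(\cN)=0$, and $H^0(\cN)$ is the direct sum of the one dimensional spaces of sections on the initial components.

By induction along the construction, $\cN$ is globally generated and maps $E$ onto a realization. Here we use that each line joins two points which are distinct in every realization. Conversely, every realization comes from a curve with this dual graph and a line bundle with these degrees.

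Multiplication by a general section gives $H^1(\cN^k)=0$ for all $k\geq1$. By the theorem on formal functions, $H^1(\cO(-kE))=0$ for $k\geq 1$, so $\cO(-E)$ is globally generated. Thus $Z=E$, $q=0$, and $\ol{\m^k}/\ol{\m^{k+1}}=H^0(\cN^k)$.

For the generic structure, (\ref{eq:red}) gives $\ol{\m^{k+1}}\subset\m^k$. The quotient $\m^k/\ol{\m^{k+1}}$ is the image of ${\rm Sym}^kH^0(\cN)$ in $H^0(\cN^k)$. If $h$ denotes the Hilbert function of the image of $E$, then Theorem \ref{th:A} gives
\begin{equation}\label{eq:HS}
H(k)=\chi((k+1)E)+1-\chi(E)-h(k)\qquad(k\geq1).
\end{equation}

It remains to see that $h$ is the Hilbert function of a very general realization. The locally trivial deformations of $(E,\cN)$ have tangent space $H^1(E,\mathcal D)$, where $\mathcal D$ is the sheaf of differential operators of order at most one on $\cN$. The natural map $\Theta\to\mathcal D$ is onto at the smooth points of $E$. By Lemma \ref{lem:onto}, a complete family of pairs therefore induces a complete family of locally trivial deformations of $(E,\cN)$. So an open set of realizations occurs in it. Since $h(k)$ is the rank of a map of vector bundles on the parameter space, its generic value there equals its value for a very general realization.

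Let $X$ and $X^+$ be the generic singularities of the two constructions in \ref{ss:conf}. By (\ref{eq:HS}) and (\ref{eq:h2}), $\emb(X,o)-\delta$ is an explicit integer. By (\ref{eq:HS}) and (\ref{eq:cone}), so is $P_{X^+}(0)-P_X(0)-\delta$. Both graphs and both integers are computed from $M$ in polynomial time. As $\delta=s-\rank M$, Theorem \ref{th:D} follows. \qed

\begin{thebibliography}{99}

\bibitem{AC} E. Arbarello, M. Cornalba, Su una congettura di Petri, {\it Comment. Math. Helv.} {\bf 56} (1981), 1--38.

\bibitem{Artin} M. Artin, On isolated rational singularities of surfaces, {\it Amer. J. Math.} {\bf 88} (1966), 129--136.

\bibitem{BDGGL} J. Brakensiek, M. Dhar, J. Gao, S. Gopi, M. Larson, Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes, arXiv:2405.00778.

\bibitem{CFHR} F. Catanese, M. Franciosi, K. Hulek, M. Reid, Embeddings of curves and surfaces, {\it Nagoya Math. J.} {\bf 154} (1999), 185--220.

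\bibitem{Ed} J. Edmonds, Systems of distinct representatives and linear algebra, {\it J. Res. Nat. Bur. Standards} {\bf 71B} (1967), 241--245.

\bibitem{Hu} C. Huneke, Hilbert functions and symbolic powers, {\it Michigan Math. J.} {\bf 34} (1987), 293--318.

\bibitem{HS} C. Huneke, I. Swanson, {\it Integral closure of ideals, rings, and modules}, Cambridge Univ. Press, 2006.

\bibitem{KI} V. Kabanets, R. Impagliazzo, Derandomizing polynomial identity tests means proving circuit lower bounds, {\it Comput. Complexity} {\bf 13} (2004), 1--46.

\bibitem{La72} H. B. Laufer, On rational singularities, {\it Amer. J. Math.} {\bf 94} (1972), 597--608.

\bibitem{La73} H. B. Laufer, Deformations of resolutions of two-dimensional singularities, {\it Rice Univ. Studies} {\bf 59} (1973), 53--96.

\bibitem{La77} H. B. Laufer, On minimally elliptic singularities, {\it Amer. J. Math.} {\bf 99} (1977), 1257--1295.

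\bibitem{Nagy} J. Nagy, Base points of natural line bundles on relatively generic surface singularities, arXiv:2101.00476.

\bibitem{NNII} J. Nagy, A. N\'emethi, The Abel map for surface singularities II. Generic analytic structure, arXiv:1809.03744.

\bibitem{NN} J. Nagy, A. N\'emethi, The multiplicity of generic normal surface singularities, arXiv:2005.10867.

\bibitem{weakly} A. N\'emethi, ``Weakly'' elliptic Gorenstein singularities of surfaces, {\it Invent. Math.} {\bf 137} (1999), 145--167.

\bibitem{NCL} A. N\'emethi, The cohomology of line bundles of splice-quotient singularities, {\it Adv. Math.} {\bf 229} (2012), 2503--2524.

\bibitem{Ok} T. Okuma, The multiplicity of abelian covers of splice quotient singularities, arXiv:1002.2048.

\bibitem{ORWY} T. Okuma, M. E. Rossi, K. Watanabe, K. Yoshida, Normal Hilbert coefficients and elliptic ideals in normal two-dimensional singularities, arXiv:2012.05530.

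\bibitem{Wag} P. Wagreich, Elliptic singularities of surfaces, {\it Amer. J. Math.} {\bf 92} (1970), 419--454.

\bibitem{Wahl} J. Wahl, Equisingular deformations of normal surface singularities, I, {\it Ann. of Math.} {\bf 104} (1976), 325--356.

\end{thebibliography}

\end{document}
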